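\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{REM}[TEO]{Remark}
\newtheorem{FACT}[TEO]{Fact}

\newcommand\proj{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Co{\mathbb C}
\newcommand\M{\mathcal M}
\newcommand\F{\mathcal F}
\newcommand\Pf{\noindent{\bf Proof.} }
\newcommand\QED{\hfill Q.E.D.\par\medskip}

\begin{document}
\title[Real Kodaira fibrations and universality]{Real Kodaira Fibrations and the Universality of Real Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonempty set defined by real polynomial equations and strict inequalities is homeomorphic to the moduli space of all aspherical real surfaces with a suitable orbifold fundamental group. In particular, every closed smooth manifold and every finite homotopy type occurs.

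The surfaces in question are Kodaira fibrations. Those belonging to one such moduli space are equivariantly diffeomorphic, and are deformation equivalent as complex surfaces. Thus the connectedness theorem of Catanese and Frediani for real hyperelliptic surfaces has no analogue in general type, even when the orbifold fundamental group determines both the differentiable type and the complex deformation type.
\end{abstract}
\maketitle

\section*{Introduction}

A real surface $(X,\sigma)$ is a compact complex surface with an antiholomorphic involution. The lifts of the identity and of $\sigma$ to the universal cover form the orbifold fundamental group, an extension
$$1\to\pi_1(X)\to\pi_1^{orb}(X,\sigma)\to\Z/2\to1 .$$
Suppose that $X$ is aspherical, that is, a $K(\pi,1)$. We denote by $\M(X,\sigma)$ the set of isomorphism classes of all aspherical real surfaces whose extension is isomorphic to this one. As in \cite[section 3]{CF}, it is topologized by the real parts of the Kuranishi spaces.

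Catanese and Frediani \cite{CF} showed that for real hyperelliptic surfaces the orbifold fundamental group determines the differentiable type, and that the corresponding moduli spaces are connected. Frediani \cite{Fr} proved the same for primary Kodaira surfaces. The general problem posed in \cite{CF}, and again in \cite[Question 3]{Ca1}, is the following.

\begin{itemize}
\item Suppose that the orbifold fundamental group determines the differentiable type of a real variety. When is the moduli space connected?
\end{itemize}

A related notion is quasi-simplicity \cite{DIK}. A complex deformation class is quasi-simple if its equivariantly diffeomorphic real members are always real deformation equivalent.

Our main result shows that, already for surfaces, fixing all these data leaves the topology of the moduli space as unrestricted as that of a real algebraic set.

\begin{TEO}\label{main}
Let $P\subset\R^m$ be a nonempty set defined by finitely many polynomial equations and strict polynomial inequalities. Then there is a real Kodaira fibration $(X,\sigma)$ such that
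\begin{enumerate}
\item all members of $\M(X,\sigma)$ are equivariantly diffeomorphic;
\item all members of $\M(X,\sigma)$ are deformation equivalent as complex surfaces;
\item $\M(X,\sigma)$ is homeomorphic to $P$.
\end{enumerate}
\end{TEO}

\begin{COR}\label{cor}
With properties {\rm(1)} and {\rm(2)} in force, the space $\M(X,\sigma)$ can be
\begin{itemize}
\item homeomorphic to any closed smooth manifold;
\item homotopy equivalent to any nonempty finite complex;
\item a set of $N$ points, for any $N\ge1$.
\end{itemize}
In particular, quasi-simplicity fails for aspherical surfaces, with any prescribed number of real deformation classes.
\end{COR}

\begin{REM}
Apart from the effect of automorphisms, no other spaces could occur. If the members of $\M(X,\sigma)$ are of general type and have no automorphisms, then $\M(X,\sigma)$ is a union of connected components of a real algebraic set. By Mostowski's separation theorem \cite[section 2.7]{BCR}, every such union is homeomorphic to a set $P$ as above.
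\end{REM}

Let us compare the theorem with earlier work. Catanese \cite{Ca2} found aspherical surfaces whose complex moduli space has two components, exchanged by conjugation. Kharlamov and Kulikov \cite{KK} disproved quasi-simplicity for Campedelli surfaces, which have finite fundamental group. For Kodaira fibrations, the moduli spaces described by Jost and Yau \cite{JY} and by Catanese and Rollenske \cite{CR} are moduli spaces of curves with additional structure; see the survey \cite{Ca3}.

The model for our statement is Mn\"ev's universality theorem \cite{Mn}, together with its analogue for linkages \cite{KM}. Vakil \cite{Va} used Mn\"ev's theorem and branched covers to produce arbitrary singularities, up to smooth factors, on moduli spaces of surfaces; see also \cite{BBP}. These results on surfaces are local. Theorem \ref{main} describes a whole moduli space, with no extra factors or components, so we have to account for every aspherical real surface with the given group.

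The mechanism can be seen on four points $0,1,u,v$ of the affine line. The equation $v=u^2$ says that an affine map carries $(0,1,u)$ to $(0,u,v)$. Let $D$ be the curve obtained by extracting cube roots of $y$, $y-1$, $y-u$, $y-v$. The equation then says that two quotients of $D$ are isomorphic in a prescribed way. Such an isomorphism can be forced by the homotopy classes of two holomorphic maps from another curve $C$ to $D$. These homotopy classes, in turn, are remembered by the fundamental group of a Kodaira fibration over $C$ whose fibres are covers of $D$, branched at the values of the two maps.

Several ingredients are borrowed. Families of covers with a moving branch point go back to Kodaira \cite{Ko} and Parshin \cite{Pa}. The use of disjoint graphs to force automorphisms of a curve comes from \cite{CR}. The translation of equations into ratios of points follows von Staudt, Mn\"ev and Shor \cite{Sh}. What makes the global statement possible is that all our covers have odd ramification. They induce topological coverings on real parts, and path lifting along real circles excludes unwanted surfaces.

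Here is the plan. Section 1 collects facts on Kodaira fibrations. In section 2 we encode $P$ by configurations of points on a line. In section 3 we construct the surfaces, and in section 4 we show that the orbifold fundamental group forces their structure. Section 5 determines the moduli space.

\section{Basics on Kodaira fibrations}

Curves are smooth, compact and connected, and carry the hyperbolic metric if their genus is at least $2$. A map or a homotopy is called real if it commutes with the given involutions.

By a \emph{bundle} we mean a holomorphic submersion of a compact surface onto a curve, whose base and fibres are curves of genus at least $2$. It is a \emph{Kodaira fibration} if the fibres are not all isomorphic. Since Teichm\"uller space is a bounded domain, this happens exactly when the monodromy is infinite, and a bundle with trivial monodromy is a product. We shall use three known results.

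\begin{FACT}[\cite{Kot}]\label{kot}
Let $Y$ be an aspherical compact complex surface. Every exact sequence $1\to\Pi'\to\pi_1(Y)\to\Pi''\to1$, where $\Pi'$ and $\Pi''$ are fundamental groups of curves of genus at least $2$, is induced by a bundle structure on $Y$.
\end{FACT}

\begin{FACT}[\cite{EE}, \cite{Sa}, \cite{SY}]\label{harm}
A homotopy equivalence between curves of genus at least $2$ is homotopic to a unique harmonic map. This map is a diffeomorphism and depends smoothly on the complex structures.
\end{FACT}

By uniqueness, if a harmonic diffeomorphism intertwines two holomorphic or antiholomorphic automorphisms up to homotopy, then it intertwines them exactly.

\begin{FACT}[\cite{IS}]\label{rig}
Let $Y\to C$ and $Y'\to C$ be Kodaira fibrations. A homeomorphism $Y\to Y'$ over $C$ which preserves the orientation of the fibres is fibrewise homotopic to a biholomorphism.
\end{FACT}

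\begin{REM}\label{track}
Let $E$ have genus at least $2$. Subgroups of finite index in $\pi_1(E)$ have trivial centralizer. Hence, if two homotopies join the same two maps $C\to E$ of nonzero degree, the two tracks of a point of $C$ are homotopic with fixed ends. In particular there is a canonical homotopy, along geodesics, which is real if its ends are real.
\end{REM}

\begin{LEM}\label{curves}
Let $q:C\to E$ and $q':C\to E'$ be nonconstant holomorphic maps of curves of genus at least $2$. Let $t:E\to E'$ be a homeomorphism with $tq\simeq q'$. Then $t$ is homotopic to a biholomorphism $t'$ with $t'q=q'$.
\end{LEM}

\Pf On $H^1$ we have $q^*t^*=q'^*$, and $q^*$, $q'^*$ are injective morphisms of Hodge structures. So $t$ induces an isomorphism of the Jacobians. Under it, the two maps from $C$ to the Jacobians agree up to translation. Their images are $E$ and $E'$, and this gives $t'$. Since $t^{-1}t'q\simeq q$, the map $t^{-1}t'$ induces an automorphism of $\pi_1(E)$ fixing a subgroup of finite index pointwise. Roots in $\pi_1(E)$ are unique, so this automorphism is the identity. \QED

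\begin{LEM}\label{diffeo}
Let $X\to C$ be a real Kodaira fibration and let $(Y,\sigma)\in\M(X,\sigma)$. Then there are a real Kodaira fibration $Y\to C'$, a real diffeomorphism $\eta:C'\to C$, and a real diffeomorphism $\Phi:Y\to X$ over $\eta$ which is harmonic on the fibres.
\end{LEM}

\Pf Fact \ref{kot} gives $Y\to C'$. The fundamental group of the fibre is normal in the orbifold group. Hence $\sigma$ sends each fibre to a curve whose map to $C'$ lifts to the disc, and is therefore constant. So $\sigma$ descends to $C'$.

Let $\eta$ be the harmonic map in the class given by the isomorphism of groups. It is real by Fact \ref{harm}. By asphericity the isomorphism is induced by a fibrewise homotopy equivalence $\Phi$ over $\eta$, which we take harmonic on the fibres. The maps $\Phi$ and $\sigma\Phi\sigma$ cover $\eta$ and induce the same outer isomorphism. As $\pi_1(C)$ has trivial centre, they are homotopic on each fibre, hence equal. \QED

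\section{Configurations of points on the line}

\begin{LEM}\label{red}
Up to homeomorphism we may assume that $P$ is bounded and
$$P=\{p\in\R^m\mid f(p)=0,\ p_1,\dots,p_s>0\},$$
where $f$ has rational coefficients and degree at least $2$, and that $P$ lies in a bounded path connected set
$$W\subset\{p\in\Co^m\mid f(p)=0,\ p_1,\dots,p_s\in\R_{>0}\}.$$
\end{LEM}

\Pf Regard the coefficients as parameters. By Hardt's triviality theorem over the real algebraic numbers \cite[section 9.3]{BCR}, we may take them algebraic. We make them rational by adding a variable for a primitive element, specified by its minimal polynomial and two inequalities. The embedding $x\mapsto(x,1)/(1+|x|^2)$ then makes the set bounded. Adding one variable for each inequality, we obtain a bounded set $P_0$ given by equations $f_j=0$ and by the positivity of some coordinates.

Finally add a variable $z$ and put $f=z^2+\sum f_j^2$. Let $W$ be the graph of $z=i\,(\sum f_j^2)^{1/2}$ over the convex hull of $P_0$. \QED

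\begin{DEF}
A \emph{pattern} consists of a set $I$ of $n$ labels, two of them distinguished, a number $\delta>0$, and injections $\beta_i:A_i\to I$ for $1\le i\le k$, where $A_i\subset I$ and $|A_i|\ge3$.

A \emph{configuration} is a family $\Sigma=(y_a)_{a\in I}$ of distinct complex numbers, equal to $0$ and $\delta$ at the distinguished labels, for which there are affine maps $\varphi_i(y)=\lambda_iy+\mu_i$ with
$$\varphi_i(y_a)=y_{\beta_i(a)}\qquad(a\in A_i).$$
We put $\varphi_0=id$. If the slopes $\lambda_0,\dots,\lambda_k$ are distinct, the \emph{special values} are the numbers $\varphi_i^{-1}(y_a)$, for all $i\ge0$ and all $a\in I$, and the solutions of $\varphi_i(x)=\varphi_j(x)$ for $i<j$.
\end{DEF}

The topology of our surfaces will depend on the mutual position of all the special values. We therefore need to control these, and not only the points $y_a$.

\begin{PROP}\label{conf}
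There are a pattern with $n\ge5$ and $k\ge3$, a continuous family of configurations $\Sigma(p)$ with distinct slopes, for $p\in W$, and a number $x_*\in\R$, with the following properties.
\begin{enumerate}
\item[(a)] The map $p\mapsto\Sigma(p)$ is a homeomorphism of $P$ onto the set of all real configurations whose points come in a certain order.
\item[(b)] Two special values are equal either for all $p\in W$ or for none. The numbers $y_a$, $\varphi_i(x_*)$ have distinct real parts, in an order independent of $p\in W$.
\item[(c)] For $p\in P$ the special values are smaller than $x_*$. Their order, and the order of $0,\lambda_0,\dots,\lambda_k$, are independent of $p\in P$.
\item[(d)] We have $\varphi_1(y)=\delta-y$ and $\varphi_2(y)=2y$. The sets $\varphi_i^{-1}(\Sigma)$ are pairwise different, and $\varphi_3^{-1}(\Sigma)$ has at least $k+2$ points outside $\Sigma$.
\end{enumerate}
\end{PROP}

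\Pf \emph{Step 1: elementary equations.} Let $\tilde f(\xi_0,\dots,\xi_m)$ be the homogenization of $f$. Consider finite lists of elements of $\Q(\xi)$, all regular at the origin with value different from $0$ and $1$. We require that a list begin with $2+\xi_0,\dots,2+\xi_m$, and that each later member be a constant, or $1-u$, $uu'$ or $u/u'$ for earlier members $u,u'$. We claim that some list contains $2+\tilde f$.

Call $g$ reachable if a nonzero rational multiple of $g$ occurs in a list. Then every rational multiple of $g$ with value different from $0,1$ occurs in a list. So products and quotients of reachable functions are reachable. If $g,g'$ are reachable and $g(0)+g'(0)\ne0$, then $g+g'=g\,(1-(-g'/g))$ is reachable. Now expand $2+\tilde f$ in monomials in the $2+\xi_l$. Add them one at a time to a large constant, and subtract the constant at the end. This proves the claim, and we fix such a list.

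\smallskip
\emph{Step 2: blocks.} The ratio of an ordered triple $(z_1,z_2,z_3)$ is $(z_3-z_1)/(z_2-z_1)$. We introduce \emph{main blocks}, each with its own parameters $c$ and $h\ne0$:
\begin{itemize}
\item a triple $(c,\ c+h,\ c+hu)$ for each member $u$ of the list;
\item a quadruple $(c,\ c+h,\ c+hu,\ c+hu'')$ for each identity $uu'=u''$ used in the list.
\end{itemize}
The subtriples $(1,2,3)$, $(1,3,4)$, $(1,2,4)$ of the quadruple have ratios $u,u',u''$. Exchanging the first two points of a triple replaces $u$ by $1-u$. So all the identities are expressed by conditions that two triples $A,B$, lying in different blocks, have the same ratio.

For each such condition, with common ratio $u$, we add an \emph{auxiliary block} $T=(c,c+h,c+hu)$ with new parameters. We put the two bijections $A\to T$ and $T\to B$ into the pattern. These are the $\beta_i$ with $i\ge3$.

Given $\varepsilon>0$ and $p\in W$, we evaluate all blocks at $\xi=\varepsilon(1,p)$. The following points do not depend on $p$, and we call them \emph{fixed}:
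\begin{itemize}
\item the first two points of each block;
\item the third points of the main triples of the constants, of $2+\xi_0$ and of $2+\tilde f$.
\end{itemize}
For $1\le l\le s$, let $y=c+h(2+\varepsilon p_l)$ be the third point of the main triple of $2+\xi_l$. We add one more fixed point, its \emph{twin} $y^*=c+2h$. Thus
\begin{equation}\label{twin}
y-y^*=h\varepsilon p_l .
\end{equation}

\smallskip
\emph{Step 3: the ruler.} Eventually $\delta$, $\varepsilon$ and all the parameters will be rational. The fixed points will exceed $\delta$, and no ratio of two of them will be a power of $2$. For each fixed point $y$ we add the \emph{chain} $y/2,y/4,\dots$, ending with the first term that is at most $\delta$. We also add the \emph{ruler} $\{j\delta/L\mid0\le j\le L\}$. Here $L\ge k+2$ is even, and so divisible that the last term of each chain is a point of the ruler. The two are given the same label.

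Let $\beta_1$ be the reflection of the ruler. Let $\beta_2$ be the doubling map, defined on the chains and on the ruler points with $j\le L/2$. This completes the pattern and the definition of $\Sigma(p)$.

Consider any configuration of this pattern, with ruler $y_0=0,y_1,\dots,y_L=\delta$. Then $\varphi_1(y)=\delta-y$, hence $y_{L/2}=\delta/2$, hence $\varphi_2(y)=2y$. The errors $r_j=y_j-j\delta/L$ satisfy $r_{L-j}=-r_j$, and $r_{2j}=2r_j$ for $j\le L/2$. By looking at the largest $|r_j|$ we see that they all vanish. Following the chains, we find that every fixed point has its prescribed position.

The remaining relations say that the blocks are obtained by evaluating the list at a point $\xi$ with $\xi_0=\varepsilon$ and $\tilde f(\xi)=0$. So the configuration is given by our formulas for a unique solution $p$ of $f(p)=0$, and $p$ is an affine function of the $y_a$.

\smallskip
\emph{Step 4: general position.} We first study a limit, called the \emph{model}, in which $\xi=0$, $\varphi_1(y)=-y$, and the parameters are real. Its points are $0$ and the numbers $2^{-j}y$, for all $j\ge0$ and all points $y$ of all blocks. Its values are the $\varphi_i^{-1}(w)$, for model points $w$, and the solutions of $\varphi_i=\varphi_j$. We claim that the parameters can be chosen so that the points of the blocks are positive, the slopes are distinct, and all coincidences among model values follow from these:
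\begin{enumerate}
\item[(i)] the values involving only $\varphi_0,\varphi_1,\varphi_2$ and the point $0$ vanish;
\item[(ii)] $\varphi_2^{-1}(w)=\varphi_0^{-1}(w/2)$;
\item[(iii)] $\varphi_i^{-1}(y_{\beta_i(a)})=\varphi_0^{-1}(y_a)$ for $i\ge3$ and $a\in A_i$.
\end{enumerate}

For each condition of Step 2, let $\rho$ be the slope of the affine map $A\to B$. Choose the parameters $h$ of the main blocks so that no $\rho$ equals $1$, $-1$ or $2$. Then choose their parameters $c$ successively, large and outside a countable set. At this stage only $\varphi_0,\varphi_1,\varphi_2$ are present. The new values have the form $\pm2^{-j}(c+\mbox{const})$, so only (i) and (ii) occur.

We now add the auxiliary blocks one at a time. We maintain two further conditions: no slope equals any of the numbers $\rho$, and no ratio of the slopes of two maps is an integral power of $2$, except for the pair $\varphi_0,\varphi_2$.

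A new block $T$ brings maps $\varphi:A\to T$ and $\varphi':T\to B$, of slopes $\lambda$ and $\rho/\lambda$, where $\lambda$ is proportional to $h$. Every value is an affine function of $c$; call its derivative the velocity. A model point $w$ has velocity $v=0$ if it is old, and $v=2^{-j}$ if it lies in $2^{-j}T$. Writing $\ell$ for an old map and $\lambda_\ell$ for its slope, we find:
$$
\begin{tabular}{|c|c||c|c|}
\hline
value & velocity & solution of & velocity\\
\hline
$\ell^{-1}(w)$ & $v/\lambda_\ell$ & $\varphi=\ell$ & $1/(\lambda_\ell-\lambda)$\\
$\varphi^{-1}(w)$ & $(v-1)/\lambda$ & $\varphi'=\ell$ & $\rho/(\rho-\lambda\lambda_\ell)$\\
$\varphi'^{-1}(w)$ & $1+v\lambda/\rho$ & $\varphi=\varphi'$ & $(\lambda+\rho)/(\rho-\lambda^2)$\\
\hline
\end{tabular}
$$

Regard the entries as rational functions of $\lambda$. Those on the right have poles in $\Co^*$, and those on the left do not. Those on the right are pairwise different, because $\rho\ne1$ and $\rho\ne\lambda_\ell$. So for $\lambda$ outside a countable set our two conditions persist, and a new value shares its velocity with another value only in the following cases.
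\begin{itemize}
\item Both are preimages, under one map, of different points with the same $v$. They are then different.
\item They lie in $\varphi_2^{-1}(2^{-j}T)$ and $\varphi_0^{-1}(2^{-j-1}T)$. This gives (ii).
\item One lies in $\varphi^{-1}(T)=A$ and the other is old. This gives (iii).
\item One lies in $\varphi_0^{-1}(T)$ and the other is $\varphi'^{-1}(w)$ with $w$ old. This gives (iii).
\end{itemize}
Values with different velocities agree for at most one $c$. Taking $c$ large and outside a countable set proves the claim.

\smallskip
\emph{Step 5: conclusion.} The values $\varphi_i^{-1}(w)$ accumulate only at $\varphi_i^{-1}(0)$. Choose disjoint discs $N_2,\dots,N_k$ centred at $\varphi_2^{-1}(0),\dots,\varphi_k^{-1}(0)$, with no model value on their boundaries. Take them so small that:
\begin{itemize}
\item for $i\ge3$, the disc $N_i$ contains only values $\varphi_i^{-1}(w)$;
\item $N_2$ contains only the values (i) and values $\varphi_l^{-1}(w)$ with $l\le2$ and $w$ not in a block.
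\end{itemize}
Only finitely many model values lie outside the discs.

Now replace the parameters by close rational numbers, take $\delta$ and $\varepsilon$ rational and small, and then choose $L$. The assumptions of Step 3 hold. Every point, slope and special value of $\Sigma(p)$ is as close as we wish to its counterpart in the model, uniformly in $p\in W$ and in $L$. Here ruler points correspond to $0$, and twins correspond to the same model point. By (\ref{twin}), the $y_a$ have distinct real parts in a constant order. The same holds for $0,\lambda_0,\dots,\lambda_k$, so any large $x_*$ has the required properties. Step 3 and (\ref{twin}) now give (a).

The special values in $N_2$ do not depend on $p$. Those in $N_i$, for $i\ge3$, are preimages of distinct points under one map. Two of the remaining ones can be close only if their model values are related by (ii) or (iii).

These relations hold exactly for $\Sigma(p)$, except that a model point may stand for two twins. A class of related values contains at most one value $\varphi_i^{-1}(w)$ for which $w$ stands for twins. Indeed, twins belong to main blocks, and each auxiliary block is the source of only one map. The special values in such a class are therefore equal to $\varphi_i^{-1}(y)$ or to $\varphi_i^{-1}(y^*)$, and these differ by $h\varepsilon p_l/\lambda_i$. This proves (b) and (c).

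Finally, for $i\ge3$ the disc $N_i$ contains at least $L+1$ points of $\varphi_i^{-1}(\Sigma)$, and no point of $\varphi_j^{-1}(\Sigma)$ for $j\ne i$. The sets $\Sigma$, $\delta-\Sigma$, $\Sigma/2$ have different largest real parts. This gives (d). \QED

\section{Real towers of triple covers}

Given distinct points $\Sigma=(y_a)_{a\in I}$, let $D=D_\Sigma$ be the curve with function field generated by
$$w_a=\sqrt[3]{y-y_a}\qquad(a\in I).$$
The map $y:D\to\proj^1$ is Galois with group $G=(\Z/3)^I$. The inertia group is generated by the basis vector $e_a$ over $y_a$, and by $\sum e_a$ over $\infty$. We put
$$\nu=2g(D)-2=3^{n-1}(2n-4).$$
For $A\subset I$ with $|A|\ge3$, let $q_A:D\to E_A$ be the quotient given by the $w_a$ with $a\in A$. It has genus at least $10$.

If $\Sigma$ is real, we give these curves the real structure for which the $w_a$ are real functions. It acts on $G$ by $-1$, and $y$ maps $D(\R)$ and $E_A(\R)$ homeomorphically onto $\proj^1(\R)$.

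The set $\Theta=\{\pm(e_a+e_b)\mid a\ne b\}$ generates $G$. A difference of two of its elements has two, three or four nonzero coordinates, so it has no fixed points, because $n\ge5$. Thus for every $d\in D$ the points $\theta d$, $\theta\in\Theta$, are distinct.

\begin{DEF}
A \emph{special cover} of a curve $F$ is a connected cover of degree $3$ which is not Galois and is totally ramified over each branch point. A \emph{tower} consists of a point $d_0\in D$ and of special covers
$$F_k\to F_{k-1}\to\dots\to F_0\to D,$$
where $F_0\to D$ has branch set $\Theta d_0$, and $F_i\to F_{i-1}$ has a single branch point $b_i$ for $i\ge1$. We write $d_i$ for the image of $b_i$ in $D$.
\end{DEF}

The Galois closure of a special cover has group $S_3$, and is an unramified double cover of it. Special covers with branch set $B$ correspond to pairs $(F^\sharp,\pm\chi)$ of the following kind. The curve $F^\sharp$ is an unramified double cover of $F$, with involution $\tau$ and with $B^\sharp$ lying over $B$. The class $\chi\in H^1(F^\sharp-B^\sharp,\Z/3)$ satisfies $\tau^*\chi=-\chi$, and is nonzero on the small loop around each point of $B^\sharp$. In particular, a curve of genus $g$ has exactly $(2^{2g}-1)3^{2g-2}$ special covers branched at one given point.

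A special cover has no automorphisms, so local families of special covers glue. Hence the towers up to the level $F_i$ are parametrized by a compact complex manifold $Z_i$, possibly disconnected, with a universal curve $\F_i\to Z_i$. The maps
$$d_0:Z_0\to D,\qquad b_i:Z_i\to\F_{i-1}$$
are finite unramified coverings. Put $Z=Z_k$. The map
$$t=(yd_0,\dots,yd_k):Z\to(\proj^1)^{k+1}$$
is finite, and is locally given by successive extractions of cube roots. If $\Sigma$ is real, conjugation of towers defines real structures on all these spaces.

\begin{LEM}\label{cover}
If $\Sigma$ is real, $t:Z(\R)\to\proj^1(\R)^{k+1}$ is a surjective covering map.
\end{LEM}

\Pf Near a real point, a real family of special covers is either an isomorphism or of the form $w\mapsto w^3+b$ in real coordinates, where $b$ is the branch point. So $\F_i(\R)\to Z_i(\R)\times D(\R)$ is a local homeomorphism. By induction, $t$ is a local homeomorphism on real parts. By compactness it is a covering. As the target is connected, it remains to find one real tower.

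Take $d_0$ real. Conjugation acts freely on $B=\Theta d_0$. The number of unramified double covers of $D$ is odd, so one of them, $D^\sharp$, admits a lift $\sigma^\sharp$ of the conjugation. This lift is an involution because $D(\R)\ne\emptyset$. The group $\langle\tau,\sigma^\sharp\rangle\cong(\Z/2)^2$ acts freely on $B^\sharp$. We can therefore prescribe nonzero values of $\chi$ on the small loops, compatibly with $\tau^*\chi=-\chi$ and $(\sigma^\sharp)^*\chi=\chi$. These values add up to zero, so they come from a cohomology class. Averaging over the group of order $4$ gives a class satisfying both equations. This yields a real $F_0$.

Suppose that $F_{i-1}$ has been constructed. It has a real point $b_i$, since its degree over $D$ is odd. The number of special covers branched at $b_i$ is odd, so one of them is real. \QED

Let $\mathcal C\subset\Co^{n+k+1}$ be the set of tuples $(\Sigma,t_0,\dots,t_k)$ with distinct coordinates. The towers over $D_\Sigma$ with $yd_i=t_i$ form a finite unramified real covering $\mathcal Z\to\mathcal C$. Let $\mathcal C_0\subset\mathcal C$ be the convex set where the real parts of the coordinates are ordered as in \ref{conf}(b). By Lemma \ref{cover} there is a real section $z:\mathcal C_0\to\mathcal Z$, which we fix.

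For $p\in W$ consider the map
$$\gamma_p:\Co-\{\mbox{special values}\}\to\mathcal C,\qquad \gamma_p(x)=(\Sigma(p),\varphi_0(x),\dots,\varphi_k(x)).$$

\begin{DEF}
Let $C_p^\circ$ be the component of the covering $\gamma_p^*\mathcal Z$ which contains the point $z(\gamma_p(x_*))$ over $x_*$. Let $x:C_p\to\proj^1$ be its smooth compactification. The inclusion of $C_p^\circ$ into $Z$ extends to a map $u_p:C_p\to Z$, since $t$ is finite. We put
$$X_p=u_p^*\F_k .$$
\end{DEF}

The map $u_p$ is the normalization of its image. All ramification indices of $x$ are powers of $3$, because the local branches of $u_p$ are obtained by successive cube roots of Puiseux series. For $p\in P$ all these objects are real, and $C_p(\R)\ne\emptyset$.

The fibres of $X_p\to C_p$ are covers of $D$ with moving branch points. By the theorem of de Franchis they are not all isomorphic. So $X_p$ is a Kodaira fibration, and for the same reason so are the surfaces $u_p^*\F_i$ for $i\ge0$.

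\begin{PROP}\label{cont}
The surfaces $X_p$, $p\in W$, are deformation equivalent. For $p\in P$, the isomorphism class of $(X_p,\sigma)$ depends continuously on $p$.
\end{PROP}

\Pf By \ref{conf}(b), the domains of the maps $\gamma_p$ form a locally trivial family over $W$. Hence the curves $C_p$ vary continuously, and so do the maps $u_p$ on $C_p^\circ$. The same is true near the added points, since $t$ is finite.

Triples consisting of $\Sigma$, a curve, and a holomorphic map of that curve to $Z$ are locally parametrized by complex spaces, namely relative spaces of morphisms. This parametrization is compatible with conjugation, and the pull backs of $\F_k$ form holomorphic families over it. Both assertions follow, the first because $W$ is path connected. \QED

\section{The orbifold fundamental group and the type of a surface}

The next proof uses the familiar principle that the combinatorics of a real arrangement determines the topology of its complexification; compare \cite{BZ}.

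\begin{PROP}\label{same}
The real surfaces $(X_p,\sigma)$, $p\in P$, all have the same orbifold fundamental group.
\end{PROP}

\Pf Let $p,p'\in P$. By \ref{conf}(c) there is an increasing homeomorphism of $\R$ which fixes $x_*$ and carries the special values of $p$ to the corresponding ones of $p'$. Let $T$ be its extension to $\Co$ which acts on real parts and leaves imaginary parts unchanged.

The difference of two coordinates of $\gamma_p(x)$ is either a real constant or $r(x-x_0)$, with $r$ real and $x_0$ a special value. The signs of the constant and of $r$ do not depend on $p$. Hence the real and imaginary parts of such a difference have the same signs for $\gamma_p(x)$ and for $\gamma_{p'}(Tx)$.

It follows that the linear homotopy from $\gamma_p$ to $\gamma_{p'}T$ stays in $\mathcal C$. It is real, and the track of $x_*$ lies in $\mathcal C_0$. We obtain a real homeomorphism $C_p^\circ\to C_{p'}^\circ$, covered by a real isomorphism of the topological bundles with fibre $F_k$. It extends to a homeomorphism $C_p\to C_{p'}$, and it identifies the monodromy homomorphisms
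$$\pi_1^{orb}(C_p,\sigma)\to{\rm Out}(\pi_1F_k).$$
Since $\pi_1F_k$ has trivial centre, this homomorphism determines $\pi_1^{orb}(X_p,\sigma)$ as an extension of $\pi_1^{orb}(C_p,\sigma)$. \QED

From now on we write $\M$ for the common space $\M(X_p,\sigma)$.

\begin{DEF}
Let $p\in P$, and let $Z$ be the space of towers over $D_{\Sigma(p)}$. A surface is \emph{of type $p$} if it is isomorphic to $u^*\F_k$, where $u:C'\to Z$ is a nonconstant holomorphic map from a curve, and
$$yd_iu=\varphi_i(yd_0u)\qquad(1\le i\le k).$$
\end{DEF}

\begin{PROP}\label{inj}
A surface is of type $p$ for at most one $p\in P$.
\end{PROP}

\Pf Let $Y\to C'$ be of type $p$, with fibre $F$. We write $d_i$ for $d_iu$, and $x=yd_0$. We recover the data from $Y$ in four steps.

\emph{The fibration.} The degree of $F\to D$ is $N=3^{k+1}$. Hurwitz' formula gives
\begin{equation}\label{genus}
2g(F)-2<N\Big(\nu+\frac{2|\Theta|+1}{3}\Big)<2N\nu .
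\end{equation}
The function field of $C'$ contains a cube root of $x-x_0$ for each $x_0\in\Sigma\cup\varphi_3^{-1}(\Sigma)$. By \ref{conf}(d) and Kummer theory, $\deg d_0\ge3^{k+2}=3N$. Hence $g(C')>g(F)$. The number $g(F)$ does not depend on $p$. So the fibres of any other presentation of $Y$, of any type, are contracted by $Y\to C'$.

\emph{The map to $D$.} The map $\pi:Y\to D$ has connected fibres. Indeed, the finite part of its Stein factorization is unramified, because all the branch points of $F\to D$ move. It is then trivial, because ramified covers of degree $3$ are surjective on fundamental groups.

Let $\pi':Y\to D'$ come from another presentation. If $(\pi,\pi')$ were dominant, the class $K_Y-\pi^*K_D-\pi'^*K_{D'}$ would be effective. But its degree on $F$ is negative by (\ref{genus}). So $\pi$ and $\pi'$ differ by an isomorphism $D\cong D'$.

\emph{The group $G$.} The branch curve of $Y\to C'\times D$ determines the set of maps $\theta d_0,d_1,\dots,d_k$. The ramification index of $d_i$ is one third of that of $x$ over $\varphi_i^{-1}(\Sigma)\cup\{\infty\}$, and equals that of $x$ elsewhere. By \ref{conf}(d), two maps in our set can differ by an automorphism of $D$ only if both have the form $\theta d_0$. The automorphisms arising in this way generate $G$.

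\emph{The coordinate.} We now know $y$, $\Sigma$ and the set of maps $\varphi_i$, up to a projectivity $\mu$ of $\proj^1=D/G$. The only common fixed point of the $\varphi_i$ is $\infty$, so $\mu$ is affine and preserves slopes. Hence it commutes with $\varphi_1$ and $\varphi_2$. It therefore fixes $\delta/2$ and $0$, and is the identity. The set $\Sigma$ determines its labels by their order, and determines $p$ by \ref{conf}(a). \QED

\begin{PROP}\label{type}
Every $(Y,\sigma)\in\M$ is of type $p'$ for some $p'\in P$, through a real map $u':C'\to Z$ which induces the real structure of $Y$.
\end{PROP}

\Pf Fix any $p\in P$. Write $C=C_p$, $X_i=u_p^*\F_i$ and $X_{-1}=C\times D$, and write $d_i$ for $d_iu_p$. Lemma \ref{diffeo} gives $\eta:C'\to C$ and $\Phi_k:Y_k=Y\to X_k$.

\smallskip
\emph{Step 1: the tower.} Suppose that $i\ge0$, and that we have a real Kodaira fibration $Y_i\to C'$ with a real, fibrewise harmonic diffeomorphism $\Phi_i:Y_i\to X_i$ over $\eta$.

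Let $\hat X_i$ be the Galois closure of $X_i\to X_{i-1}$. Its general point is an ordering of a fibre of this triple cover, so it has a real structure commuting with $S_3$. It is a Kodaira fibration and an unramified double cover of $X_i$. Pull this double cover back to $\hat Y_i\to Y_i$, and transport the action of $S_3$ by the lift of $\Phi_i$.

By Fact \ref{rig}, each element of $S_3$ acts on $\hat Y_i$ by a map which is fibrewise homotopic to a biholomorphism. The lift of $\Phi_i$ is harmonic on the fibres, so by Fact \ref{harm} the action is itself holomorphic.

Thus $Y_{i-1}=\hat Y_i/S_3$ is a real bundle over $C'$, and $Y_i\to Y_{i-1}$ is a real family of special covers. The map $\Phi_i$ descends to a real homeomorphism
$$\Psi_{i-1}:Y_{i-1}\to X_{i-1}$$
which matches the branch sections. Let $\Phi_{i-1}$ be the fibrewise harmonic map homotopic to $\Psi_{i-1}$. It is real, and we continue.

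The last bundle has trivial monodromy. So $Y_{-1}=C'\times D'$ and $\Phi_{-1}=\eta\times\kappa$, where $\kappa:D'\to D$ is real and harmonic. After composing all our maps with $\sigma$ if necessary, we may assume that $\kappa$ preserves orientation. The branch sections give holomorphic maps $d'_\theta,d'_i:C'\to D'$ with
$$\kappa d'_\theta\simeq\theta d_0\eta\quad(\theta\in\Theta),\qquad \kappa d'_i\simeq d_i\eta\quad(1\le i\le k).$$

\smallskip
\emph{Step 2: the group.} Let $G$ act on $D'$ by transport through $\kappa$. Apply Lemma \ref{curves} to $d'_\theta$ and $d'_{\theta'}$. It shows that the element $\theta'-\theta$ is homotopic to a biholomorphism carrying the first map to the second. By Fact \ref{harm} it equals that biholomorphism. So $G$ acts holomorphically, and $d'_\theta=\theta d'_0$ for a real holomorphic map $d'_0$.

The map $\kappa$ descends to a real homeomorphism $\bar\kappa:D'/G\to\proj^1$. Choose the real coordinate on $D'/G$ in which $\bar\kappa$ fixes $0,\delta,\infty$. The finite branch points $\Sigma'=(y'_a)$ are then real, and in the same order as the $y_a$. Moreover $D'\cong D_{\Sigma'}$, equivariantly for $G$. This isomorphism can be chosen real: since $G$ has odd order and conjugation acts on it by $-1$, all lifts of the conjugation of $\proj^1$ are conjugate under $G$.

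\smallskip
\emph{Step 3: the equations.} Let $A=A_i$ and $B=\beta_i(A)$. The formulas $w_{\beta_i(a)}=\sqrt[3]{\lambda_i}\,w_a$, with the real cube root, define an isomorphism $\iota_i:E_A\to E_B$ over $\varphi_i$. Two real meromorphic functions with the same cube are equal, hence
\begin{equation}\label{rel}
q_Bd_i=\iota_iq_Ad_0 .
\end{equation}

Transport $\iota_i$ by $\kappa$ to a homeomorphism of the corresponding quotients of $D'$. By (\ref{rel}) and Lemma \ref{curves}, it is homotopic to a biholomorphism $\iota'_i$ with $q_Bd'_i=\iota'_iq_Ad'_0$. Homotopic automorphisms are equal, so $\iota_i'$ carries $e_a$ to $e_{\beta_i(a)}$. It therefore descends to a projectivity $\varphi'_i$ which sends $y'_a$ to $y'_{\beta_i(a)}$, fixes $\infty$, and satisfies $yd'_i=\varphi'_i(yd'_0)$.

So $\Sigma'$ is a real configuration with its points in the prescribed order. By \ref{conf}(a), $\Sigma'=\Sigma(p')$ for some $p'\in P$. The towers of Step 1 define the map $u'$. \QED

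\section{The moduli space}

A surface of type $p$ could a priori come from any component of the covering $\gamma_p^*\mathcal Z$. The real structure excludes all components but one.

\begin{PROP}\label{surj}
Every $(Y,\sigma)\in\M$ is isomorphic to $(X_p,\sigma)$ for some $p\in P$.
\end{PROP}

\Pf By Proposition \ref{type}, $Y$ is of type $p$ for some $p$. Run the proof of that proposition again, comparing $Y$ with this particular $X_p$, and keep its notation. By Proposition \ref{inj} we get $p'=p$. So $D'=D$, and $u'$ and $u=u_p$ have the same target $Z$. Denote their projections to $Z_i$ by $u'_i$ and $u_i$.

The homeomorphism $\bar\kappa$ is real, preserves orientation, and fixes $\Sigma\cup\{\infty\}$ pointwise. It is isotopic to the identity through such maps: first straighten it on the real intervals, then on a half plane. So $\kappa$ is isotopic to a real element of $G$, which must be the identity. Being harmonic, $\kappa=id$.

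\smallskip
\emph{Step 1: there is a real homotopy from $u'$ to $u\eta$.} We construct, by induction on $i$, a real homotopy from $u'_i$ to $u_i\eta$ along which the transport of the fibres of $\F_i$ is homotopic to $\Phi_i$.

Let $i=0$. Lift the geodesic homotopy from $d_0\eta$ to $d'_0$ to the covering $Z_0\to D$, starting at $u_0\eta$. The lift is real, and ends at a holomorphic map $u''_0$. The map $\Phi_0$ followed by transport is a homeomorphism $Y_0\to(u_0'')^*\F_0$ over $C'$. By Fact \ref{rig} it is fibrewise homotopic to a biholomorphism. On each fibre this biholomorphism commutes with the maps to $D$ up to homotopy, hence exactly, by Lemma \ref{curves}. So $u''_0=u'_0$, and we reverse the homotopy.

Let $i\ge1$, and take the homotopy already constructed in $Z_{i-1}$. Move the branch section of $Y_i\to Y_{i-1}$ along it, using at each time the harmonic map in the class of the transport. The section arrives at its image under $\Phi_{i-1}$. Then follow the fibrewise geodesic homotopy from $\Phi_{i-1}$ to $\Psi_{i-1}$, which takes it to the branch section of $X_i\to X_{i-1}$.

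All choices here are canonical, so we obtain a real homotopy in $\F_{i-1}$. The transport of pointed fibres along it is the pointed class of $\Psi_{i-1}$. Lift it to the covering $Z_i\to\F_{i-1}$, starting at $u'_i$. Since $\Psi_{i-1}$ lifts to $\Phi_i$, the lifted homotopy ends at $u_i\eta$, with transport $\Phi_i$. This completes the induction.

\smallskip
\emph{Step 2: $u'$ maps $C'(\R)$ into $u(C)$.} Let $c\in C'(\R)$. Its track under the homotopy of Step 1 is a path $\ell$ in $Z(\R)$ from $u'(c)$ to $u(\eta c)$. Write $t\ell=(\alpha_0,\dots,\alpha_k)$.

Equation (\ref{rel}) holds for $u'$ as well as for $u$, with the same $\iota_i$, by the uniqueness of real cube roots. So by composing our homotopy with the two maps $q_Bd_i$ and $\iota_iq_Ad_0$ from $Z$ to $E_B$, we get two homotopies with the same ends. By Remark \ref{track}, the two tracks of $c$ are homotopic in $E_B$ with fixed ends.

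These tracks lie in the closed geodesic $E_B(\R)$, whose fundamental group injects into that of $E_B$. So they are homotopic in $E_B(\R)$. It follows that $\alpha_i$ is homotopic to $\varphi_i\alpha_0$ in $\proj^1(\R)$, with fixed ends.

The map $x:C(\R)\to\proj^1(\R)$ is a covering, since its ramification indices are odd. Lift $\alpha_0$ to a path $\tilde\alpha$ in $C(\R)$ ending at $\eta c$. The paths $u\tilde\alpha$ and $\ell$ have the same end, and their images under $t$ are homotopic with fixed ends. By Lemma \ref{cover} they have the same origin. Hence $u'(c)\in u(C)$.

\smallskip
\emph{Step 3.} The set $C'(\R)=\eta^{-1}(C(\R))$ is infinite, so the irreducible curves $u'(C')$ and $u(C)$ coincide. Since $u$ is a normalization, $u'=uv$ for a nonconstant real holomorphic map $v:C'\to C$. The curves $C'$ and $C$ have the same genus, which is at least $2$. So $v$ is an isomorphism, and $(Y,\sigma)\cong(X_p,\sigma)$. \QED

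\noindent{\bf Proof of Theorem \ref{main}.} Take $X=X_p$ for any $p\in P$. Assertion (1) is Lemma \ref{diffeo}. By Propositions \ref{same}, \ref{inj} and \ref{surj}, the map
$$P\to\M,\qquad p\mapsto(X_p,\sigma),$$
is well defined and bijective. Proposition \ref{cont} shows that it is continuous, and gives (2).

It remains to prove that the inverse is continuous. Suppose that $(X_{p_j},\sigma)$ converges to $(X_p,\sigma)$. Realize these surfaces as fibres of the real Kuranishi family of $X_p$, and use the family to identify their groups. The fibrations given by Fact \ref{kot} converge to $X_p\to C_p$. Indeed, they are obtained by integrating the holomorphic $1$-forms whose classes lie in the fixed subspace $H^1(C_p,\Co)$, and these forms vary continuously.

Hence a sequence of marked fibres converges in Teichm\"uller space to a fibre of $X_p$. In the proof of Proposition \ref{type}, the marked orbifold $D'/G$ is obtained from one marked fibre by taking unramified covers and quotients by finite groups, of fixed topological types. These operations are continuous on Teichm\"uller spaces. So the resulting configurations converge to $\Sigma(p)$. By Proposition \ref{inj} they are the configurations $\Sigma(p_j)$, and \ref{conf}(a) gives $p_j\to p$. \QED

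\noindent{\bf Proof of Corollary \ref{cor}.} A closed smooth manifold is diffeomorphic to a real algebraic set, by the theorem of Nash and Tognoli \cite[section 14.1]{BCR}. A finite complex is homotopy equivalent to a bounded domain $\{g>0\}$ in some $\R^m$, where $g$ is smooth and has $0$ as a regular value. Approximate $g$ in the $C^1$ norm by a polynomial $g_1$ on a large ball, and let $P$ be the part of the open ball where $g_1>0$. For the last case, let $P$ consist of $N$ points. \QED

\end{document}
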